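\documentclass[10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\iTo}{\int_0^T\!\!\int_\Omega}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\nep}{n_\eps}
\newcommand{\cep}{c_\eps}
\newcommand{\uep}{\bu_\eps}
\newcommand{\wep}{w_\eps}
\newcommand{\bep}{\bb_\eps}
\newcommand{\Wsig}{W^{1,2}_{0,\sigma}(\Omega)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

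\title{A short proof of generalized solvability for a chemotaxis-Navier-Stokes system with arbitrary superlinear degradation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} We revisit the planar system
\[
\left\{\begin{array}{l}
n_t+\bu\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c)+f(n),\\
c_t+\bu\cdot\nabla c=\Delta c-c+n,\\
\bu_t+\kappa(\bu\cdot\nabla)\bu=\Delta\bu+\nabla P+n\nabla\phi,\qquad \nabla\cdot\bu=0,
\end{array}\right.
\]
where $f(0)=0$ and $f(s)\le rs-\mu s^\gamma$. Ding and Lankeit showed that it has global generalized solutions for every $\gamma>1$. We give a simpler proof. The last two equations are solved exactly, and one Gronwall estimate shows that their solution depends continuously on $n$. In the first equation the drift is mollified with a time delay, which decouples the system. The proof uses neither fractional powers of operators nor an existence theory for a coupled chemotaxis system, and compactness has to be established for $n$ only. It also applies to initial signals that merely belong to $L^2$.
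\end{abstract}

\section{Introduction}
This article is concerned with the problem
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
n_t+\bu\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c)+f(n), & x\in\Omega,\ t>0,\\
c_t+\bu\cdot\nabla c=\Delta c-c+n, & x\in\Omega,\ t>0,\\
\bu_t+\kappa(\bu\cdot\nabla)\bu=\Delta\bu+\nabla P+n\nabla\phi,\quad\nabla\cdot\bu=0, & x\in\Omega,\ t>0,\\
\partial_\nu n=\partial_\nu c=0,\quad \bu=0, & x\in\partial\Omega,\ t>0,\\
n(\cdot,0)=n_0,\quad c(\cdot,0)=c_0,\quad \bu(\cdot,0)=\bu_0, & x\in\Omega,
\end{array}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^2$. By a theorem of Ding and Lankeit \cite{DL}, degradation of any superlinear power type makes \eqref{sys} globally solvable in a generalized sense. Our aim is to derive this theorem directly from textbook results on the individual equations.

\medskip
\textbf{The system.} Cells of density $n$ produce a signal of concentration $c$ and climb its gradient. Both are carried by an incompressible fluid with velocity $\bu$ and pressure $P$, on which the cells act through the gravitational potential $\phi$. The function $f$ accounts for reproduction and death.

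Without fluid, solutions may blow up if $f\equiv0$ \cite{HV}, whereas $f(s)=rs-\mu s^2$ keeps them bounded in planar domains \cite{OTYM}. For weaker degradation, generalized solutions were constructed by Winkler \cite{W20} and by Yan and Fuest \cite{YF}, the latter reaching every exponent $\gamma>1$ in two dimensions. In a still weaker framework, the condition $f(s)/s\to-\infty$ is enough in any dimension \cite{W23}; a shorter route to a result of this kind is due to Fuest \cite{F}.

In the presence of a fluid, quadratic degradation again leads to bounded classical solutions in the plane \cite{TW}. Arbitrary superlinear degradation was treated for a three-dimensional Stokes flow in \cite{WWX}, and for the two-dimensional Navier--Stokes flow in \cite{DL}.

We work with initial data satisfying
\begin{equation}\label{init}
0\le n_0\in L^1(\Omega),\qquad 0\le c_0\in L^2(\Omega),\qquad \bu_0\in L^2(\Omega;\R^2),
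\end{equation}
and prove the following.

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a smoothly bounded domain, $\kappa\in\R$ and $\phi\in W^{1,\infty}(\Omega)$. Assume that $f\in C^1([0,\infty))$ and that, for some $r\in\R$, $\mu>0$ and $\gamma>1$,
\begin{equation}\label{f}
f(0)=0\qquad\text{and}\qquad f(s)\le rs-\mu s^\gamma\quad\text{for all }s\ge0.
\end{equation}
Then for all data as in \eqref{init}, problem \eqref{sys} has a global generalized solution in the sense of Definition~\ref{defgen}, with
\[
n\in L^1_{loc}(\Ombar\times[0,\infty)),\quad
c\in L^2_{loc}([0,\infty);W^{1,2}(\Omega)),\quad
\bu\in L^2_{loc}([0,\infty);W_0^{1,2}(\Omega;\R^2)).
\]
\end{theorem}

\begin{remark}
This contains the main result of \cite{DL}, Theorem~1.1 there, which assumes in addition that $c_0\in D((-\Delta+1)^{2\sigma})$ for some $\sigma\in(0,\frac14)$, $\phi\in W^{2,\infty}(\Omega)$, $n_0\not\equiv0$ and $\nabla\cdot\bu_0=0$. The condition $c_0\ge0$ is tacit in \cite{DL}, where $c_0$ is approximated by nonnegative functions. It is necessary, since the solution concept demands $c\ge0$. The second theorem of \cite{DL}, on eventual smoothness of the solutions constructed there when $\mu/r$ is large, is a separate matter which we do not address.
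\end{remark}

\section{The solution concept}
We adopt the notion of solution of \cite[Section~2]{DL} without change. We write $Q_T=\Omega\times(0,T)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, and $\Wsig$ denotes the space of divergence-free fields in $W_0^{1,2}(\Omega;\R^2)$.

\begin{definition}\label{defweak}
Let $0\le n\in L^1_{loc}(\Ombar\times[0,\infty))$. Two functions $\bu\in L^2_{loc}([0,\infty);\Wsig)$ and $0\le c\in L^2_{loc}([0,\infty);W^{1,2}(\Omega))$ solve the fluid and signal equations weakly if
\begin{equation}\label{weaku}
-\io\bu_0\cdot\varphi(\cdot,0)-\iio\bu\cdot\varphi_t
=\iio\big(\kappa\,\bu\otimes\bu:\nabla\varphi-\nabla\bu:\nabla\varphi+n\nabla\phi\cdot\varphi\big)
\end{equation}
for all divergence-free $\varphi\in C_0^\infty(\Omega\times[0,\infty);\R^2)$, and
\begin{equation}\label{weakc}
-\io c_0\varphi(\cdot,0)-\iio c\varphi_t
=\iio\big(c\bu\cdot\nabla\varphi-\nabla c\cdot\nabla\varphi-c\varphi+n\varphi\big)
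\end{equation}
for all $\varphi\in C_0^\infty(\Ombar\times[0,\infty))$.
\end{definition}

For the first equation we abbreviate
\[
w:=\ln(n+1)\qquad\text{and}\qquad\theta:=\frac{n}{n+1}=1-\e^{-w}\in[0,1),
\]
so that $\nabla w$ is the quantity written as $(n+1)^{-1}\nabla n$ in \cite{DL}.

\begin{definition}\label{defgen}
A triple $(n,c,\bu)$ as in Definition~\ref{defweak} is a global generalized solution of \eqref{sys} if $f(n)$ and $|\nabla w|^2$ belong to $L^1_{loc}(\Ombar\times[0,\infty))$, if
\begin{equation}\label{massineq}
\io n(\cdot,t)\le\io n_0+\int_0^t\!\!\io f(n)\qquad\text{for a.e. }t>0,
\end{equation}
and if every nonnegative $\varphi\in C_0^\infty(\Ombar\times[0,\infty))$ satisfies
\begin{align}
\iio w\varphi_t+\io\ln(n_0+1)\varphi(\cdot,0)
&\le-\iio|\nabla w|^2\varphi+\iio\nabla w\cdot\nabla\varphi-\iio w\,\bu\cdot\nabla\varphi\nonumber\\
&\quad+\iio\theta\,\nabla c\cdot(\varphi\nabla w-\nabla\varphi)-\iio\frac{f(n)}{n+1}\varphi.\label{super}
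\end{align}
\end{definition}

This concept goes back to Winkler \cite{W15}. The delicate term is the product $\nabla c\cdot\nabla w$. Along approximations $\nabla w$ is only known to converge weakly, so one needs strong convergence of $\nabla c$. Ding and Lankeit test the signal equation with $(-\Delta+1)^\beta c$, obtain a bound in a fractional space compactly embedded in $W^{1,2}(\Omega)$, and apply the Aubin--Lions lemma. They argue by compactness for $\bu$ and $n$ as well, and they take the global classical solvability of their regularized system from \cite{TW}. In fluid-free problems, strong convergence has been derived from energy identities \cite{W15,W20,YF} and from a general theorem on the heat equation \cite{F}.

We avoid these steps by not regularizing the equations for $(\bu,c)$ at all. Together they have the structure of the planar Navier--Stokes system, and the uniqueness estimate of Lions and Prodi \cite{LP} controls the difference of two solutions by the difference of the densities (Lemma~\ref{stab}). This one estimate provides uniqueness, the a priori bounds and the strong convergence. What remains is a scalar equation for $n$ with the square-integrable drift $\bu+\nabla c$, a setting familiar from \cite{BOP,Por}. We smooth this drift by a retarded mollifier, a device borrowed from Caffarelli, Kohn and Nirenberg \cite{CKN}.

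Two further ingredients are not new. The observation that the mass and $L^\gamma$ bounds for $n$ place $(\bu,c)$ in the energy class is from \cite{DL}. The logarithmic estimate and the use of lower semicontinuity follow \cite{W15,DL}.

\section{Solutions of an approximate system}
From now on the hypotheses of Theorem~\ref{main} are in force. Enlarging $r$ if necessary, we assume $r\ge0$.

\subsection{The fluid and signal equations for a given density}
Let $L^2_\sigma(\Omega)$ be the closure of $\Wsig$ in $L^2(\Omega;\R^2)$, and let $\mathcal P$ be the orthogonal projection onto it. For separable Hilbert spaces $Y\hookrightarrow Z\hookrightarrow Y^*$ with dense embeddings, put
\[
\mathcal W_T(Y):=\{z\in L^2((0,T);Y)\mid z_t\in L^2((0,T);Y^*)\}.
\]
Below, $Z$ is always the closure of $Y$ in $L^2$. We use three classical facts.
\begin{itemize}
\item[(a)] $\mathcal W_T(Y)\hookrightarrow C^0([0,T];Z)$, and $\frac{d}{dt}\|z\|_Z^2=2\langle z_t,z\rangle$ for $z\in\mathcal W_T(Y)$ \cite[Ch.~III, Lemma~1.2]{Temam}. If $Y=W^{1,2}(\Omega)$, approximation by functions smooth in time also gives $\frac{d}{dt}\|\min\{z,0\}\|_2^2=2\langle z_t,\min\{z,0\}\rangle$.
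\item[(b)] Let $a(t;\cdot,\cdot)$ be bilinear forms on $Y$, measurable in $t$ and uniformly bounded and coercive. For $F\in L^2((0,T);Y^*)$ and $z_0\in Z$, there is $z\in\mathcal W_T(Y)$ with $z_t+a(t;z,\cdot)=F$ and $z(0)=z_0$ \cite[Theorem~10.9]{Brezis}.
\item[(c)] For a force in $L^2((0,T);\Wsig^*)$ and an initial value in $L^2_\sigma(\Omega)$, the planar Navier--Stokes equations have a weak solution in $\mathcal W_T(\Wsig)$ \cite[Ch.~III, Theorems~3.1 and~3.2]{Temam}. This covers every $\kappa\ne0$ by passing to $\kappa\bu$, and $\kappa=0$ falls under (b).
\end{itemize}

We combine the unknowns into $U=(\bu,c)$, with values in the Hilbert space
\[
V:=\Wsig\times W^{1,2}(\Omega),\qquad\|U\|_V^2:=\io\big(|\nabla\bu|^2+|\nabla c|^2+c^2\big).
\]
For $\ba\in\Wsig$ and $\Psi=(\bv,\psi)\in V$ let
\[
B(\ba;U,\Psi):=\kappa\io\big((\ba\cdot\nabla)\bu\big)\cdot\bv+\io(\ba\cdot\nabla c)\psi.
\]
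In this subsection, $C$ denotes constants depending only on $\Omega,\kappa,\phi$ and $\gamma$. Integration by parts and Ladyzhenskaya's inequality give
\begin{equation}\label{lady}
B(\ba;\Psi,\Psi)=0\qquad\text{and}\qquad\|\Psi\|_4^2\le C\|\Psi\|_2\|\Psi\|_V.
\end{equation}
Moreover, since $W^{1,2}(\Omega)\hookrightarrow L^{\frac{2\gamma}{\gamma-1}}(\Omega)$ in two dimensions, the Cauchy--Schwarz and H\"older inequalities show that
\begin{equation}\label{dual}
\Big(\io|m||\Psi|\Big)^2\le\|m\|_1\io|m||\Psi|^2\le C\|m\|_1\|m\|_\gamma\|\Psi\|_V^2
\qquad\text{for all }m\in L^\gamma(\Omega).
\end{equation}
Given a density $m$ in the space
\[
X_T:=L^\infty((0,T);L^1(\Omega))\cap L^\gamma(Q_T),
\]
the fluid and signal equations take the form
\begin{equation}\label{eqU}
\langle U_t,\Psi\rangle+(U,\Psi)_V+B(\bu;U,\Psi)=\io m\,(\nabla\phi\cdot\bv+\psi)
\quad\text{for all }\Psi\in V\text{ and a.e. }t\in(0,T).
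\end{equation}
By \eqref{dual}, the right-hand side defines an element of $L^2((0,T);V^*)$. The following estimate is the core of the proof.

\begin{lemma}\label{stab}
Let $U,\tilde U\in\mathcal W_T(V)$ solve \eqref{eqU} with densities $m,\tilde m\in X_T$, respectively. Then
\begin{equation}\label{stabest}
\int_0^T\|U-\tilde U\|_V^2\le\Big(\|U(0)-\tilde U(0)\|_2^2+C\int_0^T\|m-\tilde m\|_1\|m-\tilde m\|_\gamma\Big)\exp\Big(C\int_0^T\|\tilde U\|_V^2\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $D:=U-\tilde U$. Since $B(\bu;D,D)=0$, we obtain from H\"older's inequality and \eqref{lady} that
\[
|B(\bu;U,D)-B(\tilde\bu;\tilde U,D)|=|B(\bu-\tilde\bu;\tilde U,D)|
\le C\|D\|_4^2\|\tilde U\|_V\le C\|D\|_2\|D\|_V\|\tilde U\|_V.
\]
We subtract the two equations and choose $\Psi=D$. By (a), \eqref{dual} and Young's inequality,
\[
\frac{d}{dt}\|D\|_2^2+\|D\|_V^2\le C\|\tilde U\|_V^2\|D\|_2^2+C\|m-\tilde m\|_1\|m-\tilde m\|_\gamma\qquad\text{a.e. in }(0,T).
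\]
Gronwall's lemma, applied to $t\mapsto\|D(t)\|_2^2+\int_0^t\|D\|_V^2$, yields \eqref{stabest}.
\end{proof}

\begin{lemma}\label{exU}
For each $m\in X_T$, equation \eqref{eqU} has exactly one solution $U=(\bu,c)\in\mathcal W_T(V)$ with $U(0)=(\mathcal P\bu_0,c_0)$. If $m\ge0$, then $c\ge0$.
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma~\ref{stab}. The equation for $\bu$ does not involve $c$ and is solved by (c), and $\bu\in L^4(Q_T)$ by \eqref{lady}.

To solve the linear equation for $c$, let $\bu^j(t):=\bu(t)$ if $\|\bu(t)\|_4\le j$ and $\bu^j(t):=0$ otherwise. Then (b) provides $c^j\in\mathcal W_T(W^{1,2}(\Omega))$ with $c^j(0)=c_0$ and
\begin{equation}\label{cj}
\langle c^j_t,\psi\rangle+\io(\nabla c^j\cdot\nabla\psi+c^j\psi)-\io c^j\bu^j\cdot\nabla\psi=\io m\psi
\qquad\text{for all }\psi\in W^{1,2}(\Omega),
\end{equation}
because the convective form is bounded uniformly in $t$ and vanishes on the diagonal. The choice $\psi=c^j$ bounds $(c^j)$ in $L^\infty((0,T);L^2(\Omega))\cap L^2((0,T);W^{1,2}(\Omega))$, hence in $L^4(Q_T)$. Thus $(c^j\bu^j)$ is bounded in $L^2(Q_T)$, and \eqref{cj} bounds $(c^j)$ in $\mathcal W_T(W^{1,2}(\Omega))$. A subsequence converges weakly in this space and in $L^4(Q_T)$ to some $c$ with $c(0)=c_0$. As $\bu^j\to\bu$ in $L^4(Q_T)$, we have $c^j\bu^j\rightharpoonup c\bu$ in $L^2(Q_T)$, so that $(\bu,c)$ solves \eqref{eqU}.

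Finally, let $m\ge0$ and test with $\psi=\min\{c,0\}$. The convective term vanishes, and (a) gives $\frac{d}{dt}\|\psi\|_2^2\le2\io m\psi\le0$. Since $c_0\ge0$, it follows that $\psi=0$.
\end{proof}

We denote this solution by $Sm$. By uniqueness, its restriction to $(0,t)$ depends only on the restriction of $m$ to $(0,t)$. In particular, $Sm$ is defined for all times if $m\in X_T$ for every $T>0$.

\subsection{The cell equation with a delayed drift}
For $\eps\in(0,1)$ choose nonnegative $n_{0\eps}\in C_0^\infty(\Omega)$ with $\io n_{0\eps}\le\io n_0+1$ and $n_{0\eps}\to n_0$ in $L^1(\Omega)$ as $\eps\to0$.

\begin{lemma}\label{exn}
Let $\bb\in C^\infty(\Ombar\times[0,T];\R^2)$ vanish near $\partial\Omega\times[0,T]$. Then the problem
\begin{equation}\label{eqn}
n_t=\Delta n-\nabla\cdot(n\bb)+f(n),\qquad\partial_\nu n|_{\partial\Omega}=0,\qquad n(\cdot,0)=n_{0\eps}
\end{equation}
has exactly one nonnegative solution $n\in C^{2,1}(\Ombar\times[0,T])$.
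\end{lemma}
\begin{proof}
This is a scalar semilinear Neumann problem with smooth coefficients, a $C^1$ nonlinearity and smooth, compactly supported initial data. Such a problem has a classical solution between any ordered pair of sub- and supersolutions \cite[Ch.~2]{Pao}. This solution is of class $C^{2,1}$ up to the boundary by Schauder theory \cite[Theorem~IV.5.3]{LSU}, and it is unique by the comparison principle. By \eqref{f}, the functions $0$ and $\|n_{0\eps}\|_\infty\e^{(r+\max|\nabla\cdot\bb|)t}$ form such a pair.
\end{proof}

Fix a nonnegative $\rho\in C_0^\infty(\R^2\times(1,2))$ with integral $1$, and let $\rho_\eps(x,t):=\eps^{-3}\rho(x/\eps,t/\eps)$. Take $\chi_\eps\in C_0^\infty(\Omega;[0,1])$ with $\chi_\eps\to1$ pointwise in $\Omega$. Extending vector fields by zero, we set
\[
R_\eps\bb:=\chi_\eps\,(\rho_\eps*\bb),
\]
with convolution in space and time. This field is smooth and vanishes near $\partial\Omega$. Its value at time $t$ involves $\bb$ only at times before $t-\eps$. For every $T>0$ and $\bb\in L^2(Q_T;\R^2)$,
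\begin{equation}\label{moll}
\|R_\eps\bb\|_{L^2(Q_T)}\le\|\bb\|_{L^2(Q_T)}\qquad\text{and}\qquad R_\eps\bb\to\bb\quad\text{in }L^2(Q_T)\text{ as }\eps\to0.
\end{equation}

\begin{lemma}\label{exapp}
For each $\eps\in(0,1)$ there is a nonnegative $\nep\in C^{2,1}(\Ombar\times[0,\infty))$ which solves \eqref{eqn} with the drift
\[
\bep:=R_\eps(\uep+\nabla\cep),\qquad\text{where}\quad(\uep,\cep):=U_\eps:=S\nep.
\]
\end{lemma}
\begin{proof}
Because of the delay, $\bep=0$ on $[0,\eps]$. Once $\bep$ is known on $[0,j\eps]$, Lemma~\ref{exn} determines $\nep$ and Lemma~\ref{exU} determines $U_\eps$ on this interval. These in turn determine $\bep$ on $[0,(j+1)\eps]$. By the uniqueness statements in both lemmata, each step extends the preceding one, and induction on $j$ completes the construction.
\end{proof}

\section{Uniform estimates}
Let $T>0$. In what follows, all bounds are uniform in $\eps\in(0,1)$, and $C$ may also depend on $T$, $f$ and the initial data. We put
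\[
g(s):=rs-f(s)\ge\mu s^\gamma,\qquad\wep:=\ln(\nep+1),\qquad\theta_\eps:=\frac{\nep}{\nep+1}.
\]
We begin with the consequences of the mass balance.

\begin{lemma}\label{mass}
For all $t>0$,
\begin{equation}\label{massid}
\io\nep(\cdot,t)+\int_0^t\!\!\io g(\nep)=\io n_{0\eps}+r\int_0^t\!\!\io\nep.
\end{equation}
The family $(\nep)$ is bounded in $X_T$, the families $(g(\nep))$ and $(f(\nep))$ are bounded in $L^1(Q_T)$, and $(\bep)$ is bounded in $L^2(Q_T)$.
\end{lemma}
\begin{proof}
Integrating \eqref{eqn} gives \eqref{massid}. By Gronwall's lemma its left-hand side is at most $\e^{rt}(\io n_0+1)$. This yields the bounds for $\nep$, $g(\nep)$ and $f(\nep)=r\nep-g(\nep)$. In particular, $\int_0^T\|\nep\|_1\|\nep\|_\gamma\le C$. Lemma~\ref{stab} with $\tilde U=0$ and $\tilde m=0$ now bounds $(U_\eps)$ in $L^2((0,T);V)$, and \eqref{moll} bounds $(\bep)$.
\end{proof}

An $L^2$ bound for the drift is all that the logarithmic estimate requires.

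\begin{lemma}\label{log}
For all $\xi\in W^{2,2}(\Omega)$ and $t>0$,
\begin{equation}\label{logid}
\io w_{\eps t}\,\xi=\io(\nabla\wep-\theta_\eps\bep)\cdot(\xi\nabla\wep-\nabla\xi)+\io\frac{f(\nep)}{\nep+1}\xi.
\end{equation}
The family $(\wep)$ is bounded in $L^2((0,T);W^{1,2}(\Omega))$ and relatively compact in $L^2(Q_T)$.
\end{lemma}
\begin{proof}
To obtain \eqref{logid}, multiply \eqref{eqn} by $\xi/(\nep+1)$ and integrate by parts. We take $\xi=1$, integrate in time and use $0\le\wep\le\nep$, $0\le\theta_\eps\le1$ and Young's inequality to find
\[
\frac12\iTo|\nabla\wep|^2\le\io\nep(\cdot,T)+\frac12\iTo|\bep|^2+\iTo|f(\nep)|\le C
\]
by Lemma~\ref{mass}. As $\wep^2\le\nep$, the asserted bound follows. Since $W^{2,2}(\Omega)\hookrightarrow L^\infty(\Omega)$, identity \eqref{logid} also shows that
\[
\|w_{\eps t}\|_{(W^{2,2}(\Omega))^*}\le C\big(1+\|\nabla\wep\|_2^2+\|\bep\|_2^2+\|f(\nep)\|_1\big).
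\]
Hence $(w_{\eps t})$ is bounded in $L^1((0,T);(W^{2,2}(\Omega))^*)$. By the Aubin--Lions--Simon lemma \cite[Corollary~4]{Simon}, a family with this property which is bounded in $L^2((0,T);W^{1,2}(\Omega))$ is relatively compact in $L^2(Q_T)$.
\end{proof}

\section{Global existence of a generalized solution. Proof of Theorem~\ref{main}}
We first extract a limit of the densities.

\begin{lemma}\label{convn}
There are a sequence $\eps=\eps_j\searrow0$ and a function $n\ge0$ such that $\nep\to n$ a.e. in $\Omega\times(0,\infty)$ and, for every $T>0$,
\begin{gather}
\wep\to w=\ln(n+1)\quad\text{and}\quad\nabla\wep\rightharpoonup\nabla w\qquad\text{in }L^2(Q_T),\label{convw}\\
\nep\to n\quad\text{and}\quad\frac{f(\nep)}{\nep+1}\to\frac{f(n)}{n+1}\qquad\text{in }L^1(Q_T).\label{convL1}
\end{gather}
Moreover, $n\in X_T$ and $f(n)\in L^1(Q_T)$ for every $T>0$, and \eqref{massineq} holds.
\end{lemma}
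\begin{proof}
Lemma~\ref{log} and a diagonal argument give a sequence along which $\wep$ converges to some $w\ge0$, both a.e. and as in \eqref{convw}. Put $n:=\e^w-1$. For measurable $E\subset Q_T$ and $M>0$, distinguishing the cases $\nep\le M$ and $\nep>M$ shows that
\[
\iint_E\Big(\nep+\frac{|f(\nep)|}{\nep+1}\Big)\le|E|\Big(M+\max_{[0,M]}|f|\Big)+M^{1-\gamma}\iTo\nep^\gamma+\frac1M\iTo|f(\nep)|.
\]
By Lemma~\ref{mass}, the last two terms tend to zero as $M\to\infty$, uniformly in $\eps$. Both families in \eqref{convL1} are therefore uniformly integrable, and \eqref{convL1} follows from Vitali's theorem.

For a.e. $t>0$ we have $\nep(\cdot,t)\to n(\cdot,t)$ a.e. in $\Omega$. Since $g\ge0$, Fatou's lemma applied to \eqref{massid} yields
\[
\io n(\cdot,t)+\int_0^t\!\!\io g(n)\le\io n_0+r\int_0^t\!\!\io n<\infty\qquad\text{for a.e. }t>0.
\]
As $g(n)=rn-f(n)\ge\mu n^\gamma$, this contains all remaining claims.
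\end{proof}

We now \emph{define} $(\bu,c):=U:=Sn$. The convergence of the drifts then follows from the stability estimate.

\begin{lemma}\label{convb}
For every $T>0$ we have $\theta_\eps\bep\to\theta(\bu+\nabla c)$ in $L^2(Q_T)$ as $\eps=\eps_j\searrow0$.
\end{lemma}
\begin{proof}
The family $(\nep-n)$ is bounded in $X_T$. Hence, by H\"older's inequality and \eqref{convL1},
\[
\int_0^T\|\nep-n\|_1\|\nep-n\|_\gamma
\le C\Big(\int_0^T\|\nep-n\|_1^{\frac{\gamma}{\gamma-1}}\Big)^{\frac{\gamma-1}{\gamma}}
\le C\|\nep-n\|_{L^1(Q_T)}^{\frac{\gamma-1}{\gamma}}\to0.
\]
Since $U_\eps(0)=U(0)$, Lemma~\ref{stab} shows that $U_\eps\to U$ in $L^2((0,T);V)$. With $\bb:=\bu+\nabla c$, we infer from \eqref{moll} that
\[
\|\bep-\bb\|_{L^2(Q_T)}\le\|\uep+\nabla\cep-\bb\|_{L^2(Q_T)}+\|R_\eps\bb-\bb\|_{L^2(Q_T)}\to0.
\]
Because $0\le\theta_\eps\le1$ and $\theta_\eps\to\theta$ a.e., dominated convergence completes the proof.
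\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{exU}, the functions $\bu$ and $c$ have the required regularity, $c\ge0$, and \eqref{eqU} holds with $m=n$. Inserting $\Psi=(\varphi(\cdot,t),0)$ and $\Psi=(0,\varphi(\cdot,t))$ and integrating by parts gives \eqref{weaku} and \eqref{weakc}. Here we use that $\io\mathcal P\bu_0\cdot\varphi(\cdot,0)=\io\bu_0\cdot\varphi(\cdot,0)$ for the test fields in \eqref{weaku}. In view of Lemma~\ref{convn}, only \eqref{super} remains to be shown.

Let $0\le\varphi\in C_0^\infty(\Ombar\times[0,\infty))$. Taking $\xi=\varphi(\cdot,t)$ in \eqref{logid} and integrating in time, we obtain
\begin{align*}
\iio\wep\varphi_t+\io\ln(n_{0\eps}+1)\varphi(\cdot,0)
&=-\iio|\nabla\wep|^2\varphi+\iio\nabla\wep\cdot\nabla\varphi\\
&\quad+\iio\theta_\eps\bep\cdot(\varphi\nabla\wep-\nabla\varphi)-\iio\frac{f(\nep)}{\nep+1}\varphi.
\end{align*}
Let $\eps=\eps_j\searrow0$. By weak lower semicontinuity, $\iio|\nabla w|^2\varphi\le\liminf\iio|\nabla\wep|^2\varphi$. Every other integral converges, by \eqref{convw}, \eqref{convL1}, Lemma~\ref{convb} and the choice of $n_{0\eps}$. Therefore
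\begin{align}
\iio w\varphi_t+\io\ln(n_0+1)\varphi(\cdot,0)
&\le-\iio|\nabla w|^2\varphi+\iio\nabla w\cdot\nabla\varphi\nonumber\\
&\quad+\iio\theta(\bu+\nabla c)\cdot(\varphi\nabla w-\nabla\varphi)-\iio\frac{f(n)}{n+1}\varphi.\label{limit}
\end{align}
Finally, $\theta=1-\e^{-w}$ implies $\theta\nabla w=\nabla(w-\theta)$. For a.e. $t>0$ we have $\bu(t)\in\Wsig$, and thus
\[
\io\theta\bu\cdot(\varphi\nabla w-\nabla\varphi)
=-\io(w-\theta)\bu\cdot\nabla\varphi-\io\theta\bu\cdot\nabla\varphi=-\io w\,\bu\cdot\nabla\varphi.
\]
This turns \eqref{limit} into \eqref{super}.
\end{proof}

\end{document}
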